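\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\un}{\mathrm{un}}

\begin{document}

\title[Twisted self-duality of distinguished representations]
{Twisted self-duality of distinguished representations of finite reductive groups}
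\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\F_q$, $q$ odd, with an involution $\theta$. We prove that an irreducible representation $\pi$ of $G(\F_q)$ distinguished by the fixed points of $\theta$ is conjugate to $\pi^\vee\circ\theta$ under the adjoint group, and so is isomorphic to it if the center of $G$ is connected. This finite field form of the Lapid--Prasad conjecture was known for classical groups and open for exceptional groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conjecture of Lapid and Prasad, see \cite{pra15} and \cite[Conjecture 1.2]{gla18}, predicts that if an irreducible representation $\pi$ of a reductive group over a local field is distinguished by the fixed points of an involution $\theta$, then the $L$-packet of $\pi$ contains $\pi^\vee\circ\theta$. We consider the question over a finite field of odd characteristic, with orbits of the adjoint group in the role of packets. Our main result, Theorem \ref{main}, answers it affirmatively for every connected reductive group and every involution. When the center is connected it says that $\pi^\vee\cong\pi\circ\theta$. For example, all constituents of the permutation character of $G_2(q)$, $F_4(q)$ or $E_8(q)$ on its set of involutions are real valued, for $q$ odd.

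Lusztig computed the averages of Deligne--Lusztig characters over symmetric subgroups in \cite{lus90}, and the multiplicities for the pair $(G(\F_{q^2}),G(\F_q))$, when the center is connected, in \cite{lus00}. Twisted self-duality was proved for $\GL_n$ by Kapon \cite{kap25}. The closest work is that of Dagan \cite{dag26}. He shows for all groups that $\pi$ and $\pi^\vee\circ\theta$ lie in the same Lusztig family. He proves that they are isomorphic when the center is connected and all simple factors are classical, and that they need not be when the center is disconnected. He leaves the exceptional types as an open problem \cite[\S1]{dag26}, and this is the problem settled here.

The obstacle is that an irreducible character of an exceptional group is not determined by its multiplicities in Deligne--Lusztig characters. For instance, a non-real unipotent character has the same multiplicities as its complex conjugate. We show that neither these characters, nor those which correspond to them under Jordan decomposition, are ever distinguished (Theorem \ref{thm-nonreal}).

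The proof has two main ingredients. For unipotent characters, we count points on quotients of Deligne--Lusztig varieties by the symmetric subgroup, using Shintani descent and the Hecke module of Lusztig and Vogan \cite{lv83}. This restricts the eigenvalues of Frobenius enough to exclude the non-real characters. For the other series, we use the twisting operator and Shoji's theorem on character sheaves \cite{sho95} to pass to a unipotent character of a Levi subgroup of type $E_6$ or $E_7$. Along the way we reprove what we need from \cite{dag26}, so the argument covers the classical groups as well.

The theorem is false in characteristic $2$; see Remark \ref{rmk-two}.

\section{Preliminaries}\label{prelim}

Throughout, $q$ is a power of an odd prime $p$, and $\overline{\mathbb Q}_\ell$ is identified with $\C$. A \emph{triple} $(G,F,\theta)$ consists of a connected reductive group over $\overline{\F}_q$, the Frobenius map of an $\F_q$-structure, and an automorphism commuting with $F$ such that $\theta^2=1$. Put $H=(G^\theta)^\circ$. By a theorem of Steinberg, $H=G^\theta$ if $G$ is semisimple and simply connected. For a class function $f$ on $G^F$ put
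\[
f^\iota(g)=f(\theta(g)^{-1}),\qquad m(f)=|H^F|^{-1}\sum_{h\in H^F}f(h).
\]
An irreducible character $\pi$ is \emph{distinguished} if $m(\pi)\neq0$.

Let $\Psi$ be a set of roots with $\Psi=-\Psi$, and let $\gamma$ be a permutation of $\Psi$ commuting with $-1$. Writing $\Psi=\Psi^+\sqcup-\Psi^+$, put
\[
\sgn(\gamma|\Psi)=(-1)^{|\{\alpha\in\Psi^+\,:\,\gamma\alpha\notin\Psi^+\}|}.
\]
This is independent of $\Psi^+$ and multiplicative in $\gamma$. If $\gamma^2=1$, it is $(-1)^r$, where $r$ is the number of pairs $\pm\alpha$ with $\gamma\alpha=-\alpha$.

Let $K$ be an $F$-stable group with $H\subset K\subset G^\theta$. For $x=gK$ put $\theta_x=\Int(g)\,\theta\Int(g)^{-1}$. For a subgroup $S$ of $G$, let $S_x$ be the stabilizer of $x$ in $S$. If $S$ is a $\theta_x$-stable maximal torus with root system $\Phi$, and $t\in S_x$, put
\[
\Phi_{x,t}=\{\alpha\in\Phi: \theta_x\alpha=-\alpha,\ \alpha(t)=1\}.
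\]
This is the root system of $Z_G(tS_x^\circ)^\circ$, and it depends only on $tS_x^\circ$. The following is \cite[Theorem 3.3]{lus90}, with the condition imposed there on the restriction of $\chi$ to $S_x^F$ written as a character sum.

\begin{proposition}\label{lusztig}
For an $F$-stable maximal torus $S$ and a character $\chi$ of $S^F$,
\[
\langle R_S^G(\chi),1\rangle_{K^F}=\frac1{|S^F|}\sum_{\substack{x\in G^F/K^F\\ \theta_x(S)=S}}\ \sum_{t\in S_x^F}\chi(t)\sgn(F|\Phi_{x,t}).
\]
\end{proposition}

In the rest of this section the center of $G$ is connected. Let $T$ be an $F$-stable maximal torus, with roots $\Phi$, Weyl group $W$ and cocharacter lattice $Y$. Fix an isomorphism $\overline{\F}_q^\times\cong\Z_{(p)}/\Z$, so that $T=V/Y$ with $V=Y\otimes\Z_{(p)}$. Let $\lambda:Y\to\C^\times$ be a character of finite order prime to $p$. Its stabilizer $W_\lambda$ is the Weyl group of $\Phi_\lambda=\{\alpha:\lambda(\alpha^\vee)=1\}$ \cite[5.13]{dl76}. Suppose that
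\[
Z_\lambda=\{\gamma\in WF:\lambda\circ\gamma=\lambda\}
\]
is not empty. Then $Z_\lambda=W_\lambda\varphi$, where $\varphi$ is the unique element preserving a chosen positive system of $\Phi_\lambda$. For $\gamma\in Z_\lambda$, the formula $v+Y\mapsto\lambda((\gamma-1)v)$ defines a character of $T^\gamma$, and hence a Deligne--Lusztig character $R_\gamma$ of $G^F$. The constituents of the $R_\gamma$ form the Lusztig series $\E(G,\lambda)$. The \emph{uniform projection} of $\pi\in\E(G,\lambda)$ is
\[
\pi^{\un}=|W_\lambda|^{-1}\sum_{\gamma\in Z_\lambda}\langle\pi,R_\gamma\rangle R_\gamma .
\]
For a $\varphi$-stable irreducible representation $E$ of $W_\lambda$, let $\wt E:Z_\lambda\to\mathbb R$ be the trace function of a rational extension on which $\varphi$ has finite order \cite[3.2]{lus84}.

A unipotent character of a group of exceptional type is called \emph{non-real} if it lies in the Harish-Chandra series of one of the cuspidal characters
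\[
G_2[\zeta_3^{\pm1}],\ F_4[\zeta_3^{\pm1}],\ F_4[\pm i],\ E_6[\zeta_3^{\pm1}],\ {}^2E_6[\zeta_3^{\pm1}],\ E_7[\pm\xi],\ E_8[\pm\zeta_3^{\pm1}],\ E_8[\pm i],\ E_8[\zeta_5^j],
\]
where $1\le j\le4$. Here $\xi=\sqrt{-q^\delta}$, and $\delta$ is the order of $F$ on $W$. The eigenvalues of $F^\delta$ attached to such a character in the cohomology of Deligne--Lusztig varieties are the number in brackets times integral powers of $q^\delta$; see \cite[3.9]{lus78}, \cite[Chapter 11]{lus84} and \cite[Chapter 4]{gm20}.

The next statement summarizes Lusztig's classification \cite[Theorem 4.23]{lus84}. Parts (a)--(c) are read off from his Fourier matrices; for (c), see also \cite[Proposition 6.3]{dm90}. Type ${}^3D_4$ counts as classical.

\begin{proposition}\label{jordan}
There are a connected reductive group $C$ over $\F_q$ with Weyl group $W_\lambda$ and Frobenius coset $Z_\lambda$, a sign $\epsilon$, and a bijection $\pi\mapsto\rho_\pi$ from $\E(G,\lambda)$ to the unipotent characters of $C(\F_q)$, such that
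\[
\langle\pi,R_\gamma\rangle=\epsilon\,u_{\rho_\pi}(\gamma),\qquad\text{where }u_\rho(\gamma)=\langle\rho,R^C_\gamma(1)\rangle .
\]
Both $\rho$ and $u_\rho$ are products of factors indexed by the $\varphi$-orbits of irreducible components of $\Phi_\lambda$. Each $\rho$ is attached to a $\varphi$-stable family $\Fam$ of representations of $W_\lambda$, and $u_\rho=\sum_{E\in\Fam^\varphi}c(\rho,E)\wt E$. Moreover:
\begin{enumerate}
\item[(a)] There is $E_0\in\Fam^\varphi$ for which the numbers $c(\rho,E_0)$, with $\rho$ attached to $\Fam$, are non-zero and of one sign.
\item[(b)] If all components are classical, $|c(\rho,E)|$ depends only on $\Fam$.
\item[(c)] Suppose that at most one $\varphi$-orbit of components is exceptional, and that $u_\rho=u_{\rho'}$ with $\rho\ne\rho'$. Then $\rho$ and $\rho'$ differ only in their exceptional factors. These are either both non-real, or both principal series characters attached to representations of $W(E_7)$ of dimension $512$ or of $W(E_8)$ of dimension $4096$.
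\end{enumerate}
\end{proposition}

In (a) one takes the special representation on each component, except in the families of dimension $512$ or $4096$, where one takes the other member.

\section{Reduction to two basic cases}

Call a triple \emph{basic} if the center of $G$ is connected, $G_\der$ is simply connected, and one of the following holds:
\begin{enumerate}
\item[(S)] $G_\der$ is almost simple;
\item[(D)] $G=A\times A'$ with $A_\der$ almost simple, and both $F$ and $\theta$ interchange $A$ and $A'$.
\end{enumerate}
In case (D), $(G^F,H^F)$ is a Galois pair $(A(\F_{q^2}),A(\F_q))$. In both cases $\Phi_\lambda$ has at most one $\varphi$-orbit of exceptional components.

The proof below decomposes the invariants of the smaller symmetric subgroup under the larger one, and then twists. This device is used for $\mathrm{SL}_n\subset\GL_n$ in \cite[\S3]{ap18}, and similar reductions are made in \cite{dag26}.

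\begin{proposition}\label{reduction}
Suppose that $\pi^\iota=\pi$ for all distinguished characters of all basic triples, over all finite fields of characteristic $p$. Then for any triple and any distinguished $\pi$, the characters $\pi^\iota$ and $\pi$ are conjugate under $G_\ad^F$.
\end{proposition}

\begin{proof}
Let $G'$ be the simply connected cover of $G_\der$, and let $H'=G'^\theta$. The centralizer $T'$ of an $F$-stable maximal torus of $H'$ is a maximal torus of $G'$ stable under $F$ and $\theta$. The group $\wt G=(G'\times T')/Z(G')$ has center $T'$ and derived group $G'$. It is a direct product of groups indexed by the simple factors of $G'$, and these are permuted by $F$ and $\theta$.

Consider an orbit of $\langle F,\theta\rangle$ on the factors. If it is a single $F$-orbit, it is obtained from a basic triple by restriction of scalars. Otherwise it is of the form $A\times\theta(A)$ with $A$ stable under $F$, and its distinguished characters are fixed by $\iota$ by Schur's lemma. Hence all distinguished characters of $\wt G^F$ are fixed by $\iota$.

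The group $G\times_{G_\ad}\wt G$ is an extension of $G$ by the torus $T'$, so its rational points surject onto $G^F$. Inflating $\pi$, we may replace $G$ by this group. Now $G_\der=G'$, and there is a homomorphism $r:G\to\wt G$ which commutes with $F$ and $\theta$ and is the identity on $G'$. Its kernel is central and embeds in $D=G/G'$. So there is a character $\eta$ of $D^F=G^F/G'^F$ such that $\pi\otimes\eta^{-1}$ factors through $r(G^F)$. Thus $\pi$ is a constituent of $\eta\otimes(\tau\circ r)$ for an irreducible representation $\tau$ of $\wt G^F$.

Put $\wt H=(\wt G^\theta)^\circ$. The abelian group $\wt H^F/H'^F\subset\wt G^F/G'^F$ acts on the $H'^F$-invariants of $\tau$. As $\pi$ is distinguished, one of the characters which occur pulls back to $\eta^{-1}$ on $H^F$. Extend it to $\wt G^F/G'^F$, and twist $\tau$ and $\eta$ accordingly. We may then assume that $\tau$ is distinguished and that $\eta$ is trivial on $H^F$. In particular $\tau^\iota=\tau$.

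The map $H\to(D^\theta)^\circ$ is surjective with connected kernel $H'$, so it is surjective on rational points. Since $d\,\theta(d)\in(D^\theta)^\circ$ for $d\in D$, it follows that $\eta^\iota=\eta$. Hence $\pi^\iota$ is also a constituent of $\eta\otimes(\tau\circ r)$. The subgroup $r(G^F)$ contains $G'^F$, so it is normal in $\wt G^F$. By Clifford's theorem, $\pi$ and $\pi^\iota$ are conjugate under $\wt G^F$, which acts through $G_\ad^F$.
\end{proof}

\section{Distinction and Deligne--Lusztig characters}

The result of this section is essentially contained in \cite{dag26} and \cite{lus00}. We follow Dagan's strategy of examining stabilizers in $W_\lambda$, on exchanged components and on components of type $D$. We work with Proposition \ref{lusztig} in place of his monodromic Hecke module.

\begin{proposition}\label{uniform}
If $\pi$ is a distinguished character of a basic triple, then $\pi$ and $\pi^\iota$ have the same uniform projection.
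\end{proposition}

We begin by setting up the proof. Let $\pi\in\E(G,\lambda)$ have family $\Fam$. For $\varphi$-stable $E$ put
\begin{equation}\label{eq-b}
b(E)=|W_\lambda|^{-1}\sum_{\gamma\in Z_\lambda}\wt E(\gamma)\,m(R_\gamma)=\epsilon\sum_{\pi'}c(\rho_{\pi'},E)\,m(\pi'),
\end{equation}
where $\pi'$ runs over the characters attached to the family of $E$. By Proposition \ref{jordan}(a), $b(E_0)\neq0$ for some $E_0\in\Fam^\varphi$. In particular some $m(R_\gamma)$ is non-zero. The inner sum in Proposition \ref{lusztig} vanishes unless $\chi$ is trivial on $(S_x^\circ)^F$. Changing our choice of $T$, we may therefore assume that $\theta(T)=T$ and that $\lambda$ is trivial on $Y^\theta$. Then $\lambda\circ\theta=\lambda^{-1}$, and
\[
R_\gamma^\iota=R_{\theta\gamma\theta}\qquad(\gamma\in Z_\lambda).
\]
So we have to show that $u_{\rho_\pi}(\theta\gamma\theta)=u_{\rho_\pi}(\gamma)$.

Let $O$ be a $T$-orbit in $\{x\in G/H:\theta_x(T)=T\}$. The group $T_O=T_x$ and the involution $\theta_O=\theta_x|_T$ do not depend on $x\in O$. Let $\mathcal P$ be the set of pairs $z=(O,c)$ such that $\lambda$ is trivial on $Y^{\theta_O}$ and $c\in T_O/T_O^\circ$. For such a pair, $\theta_O\in W_\lambda\theta$, since both involutions invert $\lambda$. Put $\Phi_z=\Phi_{x,t}$ for $x\in O$ and $t\in c$. Extend $\lambda$ to $Y+V^{\theta_O}$, trivially on $V^{\theta_O}$, and choose $v\in V$ lifting an element of $c$. If $\gamma\in Z_\lambda$ fixes $z$, then $\gamma$ commutes with $\theta_O$, and
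\[
\omega_z(\gamma)=\lambda((\gamma-1)v)\sgn(\gamma|\Phi_z)
\]
is independent of $v$. A $\gamma$-stable orbit $O$ has $|T^\gamma|/|(T_O^\circ)^\gamma|$ rational points, and each $\gamma$-stable component of $T_O$ has $|(T_O^\circ)^\gamma|$. Hence Proposition \ref{lusztig} becomes
\begin{equation}\label{eq-m}
m(R_\gamma)=\sum_{z\in\mathcal P,\ \gamma z=z}\omega_z(\gamma).
\end{equation}

\begin{lemma}\label{signs}
Suppose that $\Phi$ is simply laced or that we are in case (D). Let $z=(O,c)\in\mathcal P$ and $\alpha\in\Phi_\lambda$, and suppose that $\alpha'=\theta_O\alpha\neq\pm\alpha$. Define
\[
(u,e)=(s_\alpha s_{\alpha'},1),\qquad (s_{\alpha-\alpha'},-1),\qquad(s_{\alpha+\alpha'},1)
\]
according as $\langle\alpha',\alpha^\vee\rangle=0$, $1$, $-1$. Then $u$ fixes $z$, $\sgn(u|\Phi_z)=e$, and $\omega_z(u\gamma)=e\,\omega_z(\gamma)$ whenever $\gamma$ fixes $z$.
\end{lemma}

\begin{proof}
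Let $x\in O$. The element $u$ has a representative in $(G^{\theta_x})^\circ$, and so fixes $O$. Indeed, in the first case the rank one subgroups $G_\alpha$ and $G_{\alpha'}$ commute, and we use the connected group $\{g\theta_x(g):g\in G_\alpha\}$. In the second we use the fixed torus of $\theta_x$ in $G_{\alpha-\alpha'}$. In the third we use the fixed $\mathrm{SO}_3$ in the subgroup of type $A_2$ generated by $G_\alpha$ and $G_{\alpha'}$.

The number $n=\langle\alpha-\alpha',v\rangle$ is an integer, because $\alpha=\alpha'$ on $T_O$. Modulo $V^{\theta_O}$, the vector $(u-1)v$ equals $-n\alpha^\vee$, $-n(\alpha-\alpha')^\vee$ and $0$ in the three cases. So $u$ fixes $c$, and $\lambda((u-1)v)=1$. As $(u\gamma-1)v=u(\gamma-1)v+(u-1)v$, the first factor of $\omega_z$ is unchanged.

In the third case $u$ acts trivially on $\Phi_z$. In the first two it acts as the reflection in $\alpha-\alpha'$. This vector belongs to $\Phi_z$ in the second case, and is not proportional to any root in the first. This gives the signs.
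\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Suppose first that $\Phi$ is irreducible and not simply laced. Then every automorphism of $\Phi$ lies in $W$. So $\theta=-w\nu$ on $Y$, where $w\in W$ and $\nu$ fixes all roots and coroots. The automorphism $\nu$ commutes with $W$ and normalizes $WF$. Since elements of $W$ and of $WF$ are determined by their action on coroots, $\nu^2=1$ and $\nu$ commutes with $WF$. For $y\in Y$, the vector $\nu y-y$ is orthogonal to all roots and is negated by $\nu$, so it lies in $Y^\theta$. Thus $\nu$ fixes $\lambda$, and $w\in W_\lambda$. Now $\theta\gamma\theta=w\gamma w^{-1}$, and we are done.

In the remaining cases Lemma \ref{signs} applies. We claim that $b(E)\neq0$ implies that $E$ is $\theta$-stable. For $z\in\mathcal P$, let $U_z$ be the group generated by the elements $u$ of the lemma. Insert \eqref{eq-m} in \eqref{eq-b} and sum over cosets of $U_z$. We find that for some $z=(O,c)$ there is a non-zero vector in $E$ on which $U_z$ acts by $\sgn(\cdot|\Phi_z)$. It is enough to show that $E$ is $\theta_O$-stable.

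If $\theta_O$ exchanges two components of $\Phi_\lambda$, this vector is fixed by the diagonal subgroup $\{w\,\theta_O(w)\}$ of the product of their Weyl groups. Representations of Weyl groups are self-dual, so $\theta_O$ exchanges the two corresponding factors of $E$.

Suppose that $\theta_O$ preserves a component but moves the corresponding factor of $E$. Then the component has type $D_N$ with $N$ even, $\theta_O$ is outer on it, and the factor is degenerate, with label $\{\mu,\mu\}^\pm$. In suitable coordinates $\theta_O$ interchanges $a$ pairs $e_k,e_l$, fixes an odd number of vectors $e_i$, and negates an odd number of vectors $e_j$. Apply the lemma to $e_i-e_j$, $e_k-e_i$ and $e_k-e_j$. It shows that the sign change in the coordinates $i,j$ acts on our vector by $1$, that $s_{e_k-e_l}$ acts by $-1$, and that $s_{e_k+e_l}$ acts by $1$. Thus the sign change in $k,l$ acts by $-1$. Characters of the group of even sign changes correspond to partitions of the coordinates into two sets, and we have found in our factor a partition with sizes $a<N-a$. But only partitions with equal sizes occur in $\{\mu,\mu\}^\pm$. This proves the claim, and so $\Fam$ is $\theta$-stable.

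Write $W_\lambda=W_1\times W_2\times W_3$ with $\varphi$-stable factors, where $W_2=\theta(W_1)$ and $W_3$ collects the $\theta$-stable $\varphi$-orbits of components. The components of $W_1$ are classical. Write $\Fam=\Fam_1\times\Fam_2\times\Fam_3$ and $\rho_\pi=\rho_1\boxtimes\rho_2\boxtimes\rho_3$ accordingly.

Let $\theta_0\in W_\lambda\theta$ preserve the positive system of $\Phi_\lambda$. It commutes with $\varphi$, by the uniqueness of $\varphi$. An automorphism of an irreducible root system which preserves a family fixes each of its members \cite[4.17]{lus84}. Applying this to suitable $\theta_0\varphi^j$, we see that every $E_3\in\Fam_3^\varphi$ is $\theta_0$-stable. The group $\Omega$ of diagram automorphisms fixing $E_3$ is a product of wreath products of subgroups of $S_3$ with symmetric groups. Subgroups of $S_3$ have trivial Schur multiplier, so $E_3$ extends to $W_3\rtimes\Omega$. Hence $\wt E_3$, and with it $u_{\rho_3}$, is invariant under $\gamma\mapsto\theta\gamma\theta$.

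For $E_1\in\Fam_1^\varphi$, let $E_2=\theta E_1$, with the extension $\wt E_2(\gamma)=\wt E_1(\theta\gamma\theta)$. Choose $E_3$ as in Proposition \ref{jordan}(a). If $\gamma$ fixes $(O,c)$, the average of $\wt E_1\wt E_2$ over the elements $w\,\theta_O(w)\gamma$, $w\in W_1$, is
\[
|W_1|^{-1}\sum_{w\in W_1}\wt E_1(w\gamma)^2=1 .
\]
So by \eqref{eq-m} and Lemma \ref{signs}, the number
\[
\epsilon\, b(E_1\boxtimes E_2\boxtimes E_3)=\sum_{\pi'}m(\pi')\,c(\rho'_1,E_1)\,c(\rho'_2,E_2)\,c(\rho'_3,E_3)
\]
is independent of $E_1$, where $\rho_{\pi'}=\rho_1'\boxtimes\rho_2'\boxtimes\rho_3'$. By Proposition \ref{jordan}(b), the absolute value of each term is independent of $E_1$. By (a), for one choice of $E_1$ all non-zero terms have the same sign. Hence each term is independent of $E_1$. Taking $\pi'=\pi$, we get $u_{\rho_2}(\gamma)=\kappa\,u_{\rho_1}(\theta\gamma\theta)$ for a constant $\kappa$. So $u_{\rho_1}u_{\rho_2}$ is also invariant under $\gamma\mapsto\theta\gamma\theta$.
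\end{proof}

\section{Distinction and eigenvalues of Frobenius}

\begin{proposition}\label{unipotent}
For a basic triple of exceptional type, a non-real unipotent representation of $G^F$ has no non-zero vector fixed by $(G_\der^\theta)^F$.
\end{proposition}

Restriction identifies the unipotent representations of $G^F$ with those of $G_\der^F$. So in this section we replace $G$ by $G_\der$, and then $H=G^\theta$.

Let $\B$ be the flag variety. For a simple reflection $s$, let $p_s$ be the corresponding $\mathbb P^1$-fibration of $\B$. We use the following standard facts, valid in characteristic different from $2$; see \cite{spr85} and \cite[\S4]{rs90}.
\begin{enumerate}
\item $H$ has finitely many orbits on $\B$. For $B\in\B$, the component group of $H\cap B$ is that of its image in the torus $B/R_u(B)$, and is an elementary abelian $2$-group.
\item For an orbit $O$, the set $p_s^{-1}p_s(O)$ contains a dense orbit, whose complement meets each fiber in at most two points.
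\item Every non-closed orbit is dense in $p_s^{-1}p_s(O)$ for some $s$ and some orbit $O$ of smaller dimension.
\end{enumerate}

\begin{lemma}\label{field}
There is $e=2^r\delta$ such that $F^e$ stabilizes every $H$-orbit on $\B$. In types $F_4$ and $E_8$ one can take $e=\delta$.
\end{lemma}

\begin{proof}
The orbit of an $F$-stable Borel subgroup is $F$-stable. If $\delta\mid n$ and $F^n$ stabilizes $O$, then by (2), $F^{2n}$ stabilizes every orbit in $p_s^{-1}p_s(O)$. Any two points of $\B$ are joined by a chain of fibers of the maps $p_s$, so the first assertion follows.

In case (D) we have $\delta=2$, and the orbits correspond to the Bruhat cells of $A$, which are $F^2$-stable. In case (S) and type $F_4$ or $E_8$, we have $\theta=\Int(t)$ with $t\in G^F$ and $t^2=1$. The $2$-torsion of a split maximal torus is rational and $Z_G(t)$ is connected, so $t$ lies in a split maximal torus $T_0$. Then $T_0\subset H$. Each closed orbit contains a $T_0$-fixed point, and is therefore $F$-stable. By (3), so is every orbit.
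\end{proof}

For $n$ divisible by $2e$, let $M_n$ be the space of $H^{F^n}$-invariant functions on $\B^{F^n}$. The Hecke operators $T_w$ act on it, as does $F^*:f\mapsto f\circ F$. This is the module of Lusztig and Vogan \cite{lv83}. What matters in the next lemma is the range of $n$.

\begin{lemma}\label{polynomial}
For $w\in W$ there is a polynomial $Q_w$ such that the trace of $F^*T_w$ on $M_n$ is $Q_w(q^n)$ for all positive multiples $n$ of $2e$.
\end{lemma}

\begin{proof}
If $B$ is $F^e$-stable, then $F^e$ acts on $B/R_u(B)$ as the $q^e$-th power map. By (1) it acts trivially on the component group of $H\cap B$. So every irreducible $H$-equivariant local system $\Loc$ on an orbit $O$ has rank one and order at most two, and has a Weil structure over $\F_{q^e}$ with all traces equal to $\pm1$. This structure is unique up to sign. Its trace function $f_\Loc$ on $O^{F^n}$ does not depend on the sign, as $n/e$ is even. Extended by zero, the functions $f_\Loc$ form a basis of $M_n$, by Lang's theorem. Also $F^*f_\Loc=f_{F^*\Loc}$, so the matrix of $F^*$ is independent of $n$.

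The function $(T_s+1)f_\Loc$ is the trace function of $p_s^*Rp_{s!}\Loc$. The component group of a stabilizer on $p_s(O)$ is a quotient of that on the dense orbit of $p_s^{-1}p_s(O)$, since the latter has connected fibers over $p_s(O)$. Hence the description of local systems just given applies to $p_s(O)$ too. It follows that $R^ip_{s!}\Loc=\bigoplus\Loc'\otimes V_{\Loc'}$, where the $\Loc'$ have traces $\pm1$ and the $V_{\Loc'}$ are vector spaces with an action of $F^e$.

Up to sign, the eigenvalues on the $V_{\Loc'}$ can be computed at any rational point of $p_s(O)$. Take the point $p_s(B)$ with $B\in O^{F^e}$. The stalk there is $H^i_c(J,\Loc)$, where $J$ is the intersection of $O$ with the fiber through $B$. If $J$ is finite, it consists of $B$ and at most one other point, which is then rational; the eigenvalues are $\pm1$. Otherwise $J$ is the complement of at most two points in $\mathbb P^1$. As $\Loc$ is tame, either the cohomology vanishes, or $\Loc|_J$ is geometrically constant and the eigenvalues are among $\pm1,\pm q^e$. Thus the matrix entries of $T_s$ have the form $a+bq^n$, with integers $a,b$ independent of $n$. The lemma follows.
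\end{proof}

\begin{proof}[Proof of Proposition \ref{unipotent}]
Let $\mathcal O_w\subset\B\times\B$ be the set of pairs in relative position $w$, and let $X_w=\{B:(B,FB)\in\mathcal O_w\}$. Normalize $T_w$ so that $T_wf(B)$ is the sum of the $f(B')$ with $(B',B)\in\mathcal O_w$. For $2e\mid n$, the Lefschetz formula gives
\[
\sum_i(-1)^i\operatorname{tr}\bigl(F^n,H^i_c(X_w)^{H^F}\bigr)=\frac1{|H^F|}\sum_{h\in H^F}|\{B\in X_w:F^nB=hB\}| .
\]
We apply Shintani descent as in \cite{dm85}, but in the connected group $H$. Write $h^{-1}=a^{-1}F^n(a)$ with $a\in H$, and put $h'=aF(a)^{-1}\in H^{F^n}$. The map $h\mapsto h'$ is a bijection from the classes of $H^F$ to the $F$-classes of $H^{F^n}$, and it preserves the orders of centralizers. Replacing $B$ by $aB$, the right side becomes
\[
\frac1{|H^{F^n}|}\sum_{h'\in H^{F^n}}|\{B\in\B^{F^n}:(B,h'FB)\in\mathcal O_w\}|=\operatorname{tr}(F^*T_w,M_n)=Q_w(q^n).
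\]

The stalks of the intersection complex of $\overline X_w$ are given by the Kazhdan--Lusztig polynomials \cite[Chapter 2]{lus84}. So the alternating trace of $F^n$ on $IH^*(\overline X_w)^{H^F}$ is $\sum_yP_{y,w}(q^n)Q_y(q^n)$. By purity there is no cancellation between different degrees. Hence every eigenvalue of $F^{2e}$ on $IH^*(\overline X_w)^{H^F}$ is an integral power of $q^{2e}$.

Let $\rho$ be a unipotent representation with a non-zero $H^F$-fixed vector. Choose $w$ of minimal length such that $\rho$ occurs in $H^*_c(X_w)$. Then the $\rho$-isotypic parts of $H_c^*(X_w)$ and $IH^*(\overline X_w)$ agree. So an eigenvalue $\mu$ of $F^\delta$ attached to $\rho$ satisfies $\mu^{2e/\delta}\in q^{2e\Z}$. As $2e/\delta$ is a power of $2$, this excludes the labels involving $\zeta_3$ and $\zeta_5$. It excludes $\pm\xi$, since $\xi^{2e/\delta}=\pm q^e$. The labels $\pm i$ occur only in types $F_4$ and $E_8$, where $2e/\delta=2$ by Lemma \ref{field}, so they are excluded too.
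\end{proof}

\section{Distinction and the twisting operator}

We now extend Proposition \ref{unipotent} to all Lusztig series. For $g\in G^F$, choose $a\in G$ with $a^{-1}F(a)=g$. The map $g\mapsto aga^{-1}$ induces a permutation of the classes of $G^F$ preserving their sizes. The resulting unitary operator on class functions is the twisting operator $\Sh_G$.

\begin{lemma}\label{invariant}
Let $X$ be a $G$-variety defined over $\F_q$, and let $\kappa$ be a $G$-invariant complex function on $\{(g,x):gx=x\}$. Then $N(g)=\sum_{x\in X^F,\ gx=x}\kappa(g,x)$ is fixed by $\Sh_G$.
\end{lemma}

\begin{proof}
If $gx=x$, then $F(ax)=agF(x)$ equals $ax$ exactly when $F(x)=x$. So $x\mapsto ax$ matches the terms of $N(g)$ with those of $N(aga^{-1})$.
\end{proof}

We need three results on character sheaves of a group with connected center. They hold in every characteristic, in view of \cite{lus12}.
\begin{enumerate}
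\item[(i)] The character sheaves $A_y$ in the series of $\lambda$ have the same labels $y$ as the unipotent characters of a split group with Weyl group $W_\lambda$. For $w\in W_\lambda$, the multiplicity of $A_y$ in the alternating sum of the perverse cohomology of Lusztig's complex $K_w^\lambda$ is, up to sign, that of the unipotent character $y$ in $R_w(1)$ \cite[23.1]{lus85}.
\item[(ii)] The almost character with label $y$ is a multiple of the characteristic function of $A_y$ \cite[I, 5.7; II, 3.2 and 4.1]{sho95}.
\item[(iii)] If an $F$-stable character sheaf is a summand of the complex induced from a cuspidal character sheaf $A_0$ on a Levi subgroup $M$, its characteristic function is an eigenvector of $\Sh_G$. The eigenvalue depends only on $A_0$ \cite[I, 3.3]{sho95}. It has order $3$ if $M$ has type $E_6$, and order $4$ if $M$ has type $E_7$ \cite[II, \S4]{sho95}.
\end{enumerate}

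\begin{lemma}\label{orthogonal}
Let $\pi\in\E(G,\lambda)$ for a basic triple. Suppose that $\rho_\pi$ has a non-real factor of type $E_6$ or $E_7$. Then $\pi-\pi^{\un}$ is orthogonal to every class function fixed by $\Sh_G$.
\end{lemma}

\begin{proof}
In case (D) we have $G^F=A^{F^2}$. Here $a^{-1}F(a)=g$ implies $a^{-1}F^2(a)=g^2$, whence $\Sh_G=\Sh_A^2$. So it suffices to show in case (S) that $\pi-\pi^\un$ is a sum of eigenvectors of $\Sh_G$ with eigenvalues different from $\pm1$.

Write $W_\lambda=W'\times W''$, with $W'$ of type $E_6$ or $E_7$. The group $W''$ is trivial or of type $A$. Expand $\pi$ in almost characters by the Fourier matrix of its family. In type $E_6$, split or not, $\pi$ has label $(g_3,\zeta_3^{\pm1})$ for the group $S_3$. The non-uniform almost characters have labels $(g_3,\zeta_3^{\pm1})$ and $(g_2,\varepsilon)$, and the Fourier coefficient at the last of these is zero. In type $E_7$ there are just two non-uniform almost characters in the family, with the labels of $E_7[\pm\xi]$. In both cases $\pi-\pi^\un$ involves only labels $y$ whose $W'$-part is that of a cuspidal unipotent character of the split group.

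Let such an $A_y$ be induced from the cuspidal pair $(M,A_0)$. As $G$ has type $E_n$ and $M$ has connected center, the classification in \cite{lus85} shows that $M$ is a torus or has type $D_4$, $E_6$, $E_7$ or $E_8$. Type $E_8$ occurs only when $\Phi_\lambda$ has type $E_8$. Suppose that $M$ is a torus or has type $D_4$. Then $A_0$ is the only cuspidal character sheaf in its series, and by (i) it has non-zero multiplicity in some complex $K_w$ for $M$. Induction is exact and commutes with the formation of the $K_w$ \cite[\S4]{lus85}. So $A_y$ has non-zero multiplicity in $K^\lambda_w$ for some $w$ in a parabolic subgroup of rank at most $4$. But by (i) and cuspidality, the $W'$-part of such a $w$ must be elliptic in $W'$, which has rank at least $6$. Hence $M$ has type $E_6$ or $E_7$, and (ii) and (iii) finish the proof.
\end{proof}

\begin{theorem}\label{thm-nonreal}
If $\pi$ is a distinguished character of a basic triple, then $\rho_\pi$ has no non-real factor.
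\end{theorem}

\begin{proof}
Suppose that $\rho_\pi=\rho\boxtimes\rho''$ with $\rho$ non-real. Let $\Phi'$ be the exceptional part of $\Phi_\lambda$, with Weyl group $W'$. We show that $m(\pi)=0$. If $\Phi'=\Phi$, then $\pi$ is a non-real unipotent character twisted by a character of $(G/G_\der)^F$, and Proposition \ref{unipotent} applies.

Otherwise the components of $\Phi'$ have type $E_6$ or $E_7$, and $\Phi'$ is a Levi subsystem. Put $X=G/H$. Lemmas \ref{invariant} and \ref{orthogonal}, applied to the permutation character on $X^F$, give
\[
m(\pi)=m(\pi^\un)=\epsilon\,|W_\lambda|^{-1}\sum_{\gamma\in Z_\lambda}u_\rho(\gamma)\,u_{\rho''}(\gamma)\,m(R_\gamma).
\]
The function $u_{\rho''}$ is constant on cosets of $W'$. So it suffices to prove, for each $\gamma\in Z_\lambda$, that
\begin{equation}\label{eq-goal}
|W'|^{-1}\sum_{w\in W'}u_\rho(w\gamma)\,m(R_{w\gamma})=0 .
\end{equation}
Changing $T$, we may assume that $\gamma=F$. Let $L\supset T$ be the $F$-stable Levi subgroup with roots $\Phi'$. Then $\lambda$ defines a character $\chi$ of $(L/L_\der)^F$. The $R_{w\gamma}$ are the characters $R_S^G(\chi)$, where $S$ runs over the $F$-stable maximal tori of $L$. We regard $\rho$ as a non-real unipotent character of $L^F$.

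Let $X_L=\{x\in X:\theta_x(L)=L\}$. Let $\Psi=\Psi^+\sqcup-\Psi^+$ be the set of non-zero weights of $Z(L)^\circ$ on $\mathfrak g=\operatorname{Lie}G$; it is permuted by $F$. For $x\in X_L$ and $l\in L_x$ put
\[
\mathfrak v_x=\bigoplus_{\substack{a\in\Psi^+,\ Fa\notin\Psi^+\\ \theta_xa=-a}}\mathfrak g_a,\qquad
\kappa(l,x)=\det(-\operatorname{Ad}l\mid\mathfrak v_x).
\]
The determinants of $L$ on $\mathfrak v_x$ and on $\theta_x\mathfrak v_x$ are inverse to each other, and they agree on $L_x$. So $\kappa$ takes the values $\pm1$, which we view in $\C$. The space $\mathfrak v_x$ depends only on the $L$-orbit of $x$, so $\kappa$ is $L$-invariant. By Lemma \ref{invariant}, the function
\[
N(l)=\sum_{x\in X_L^F,\ lx=x}\kappa(l,x)\qquad(l\in L^F)
\]
is fixed by $\Sh_L$. It is a sum, over the $L^F$-orbits in $X_L^F$, of terms $\pm\Ind_{L_x^F}^{L^F}\varepsilon_x$, where $\varepsilon_x=\det(\cdot\mid\mathfrak v_x)$ is trivial on $L_x^\circ$. We claim that
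\begin{equation}\label{eq-levi}
m(R_S^G(\chi))=\langle R_S^L(\chi),N\rangle
\end{equation}
for every $F$-stable maximal torus $S$ of $L$.

Compute the left side by Proposition \ref{lusztig}. A point $x$ contributes only if $\chi$ is trivial on $(S_x^\circ)^F$. Then $\theta_x$ inverts $\lambda$, so it preserves $\Phi_\lambda$ and $\Phi'$, and $x\in X_L$. Let $t\in S_x^F$. The involution $\alpha\mapsto-\theta_x\alpha$ permutes the roots of $S$ in $\mathfrak v_x$. An orbit of size two contributes $1$ to $\kappa(t,x)$, and a fixed root contributes $-\alpha(t)$, where $\alpha(t)=\pm1$. Therefore $\kappa(t,x)=\sgn(F|\Phi_{x,t}\setminus\Phi')$, and
\[
m(R_S^G(\chi))=\frac1{|S^F|}\sum_{\substack{x\in X_L^F\\ \theta_x(S)=S}}\ \sum_{t\in S_x^F}\chi(t)\,\kappa(t,x)\sgn(F|\Phi_{x,t}\cap\Phi').
\]
This is also the right side of \eqref{eq-levi}, orbit by orbit. If $\varepsilon_x$ is trivial on $L_x^F$, apply Proposition \ref{lusztig} to $(L,\theta_x)$ with $K=L_x$. If not, subtract this formula from the one for $K=L_x^\circ\cdot\ker(\varepsilon_x|_{L_x^F})$. This proves \eqref{eq-levi}.

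By \eqref{eq-levi} and Lemma \ref{orthogonal} for $L$, the left side of \eqref{eq-goal} is
\[
\langle(\rho\otimes\chi)^\un,N\rangle=\langle\rho\otimes\chi,N\rangle .
\]
Here we may assume that $X_L^F$ is not empty, and for $x\in X_L^F$ the triple $(L,F,\theta_x)$ is basic. Both $\chi$ and $\varepsilon_x$ are trivial on the rational points of the connected group $L_\der^{\theta_x}$. By Proposition \ref{unipotent}, $\rho$ has no non-zero vector fixed by these points. So the last scalar product is zero.
\end{proof}

\section{Twisted self-duality}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group over $\F_q$, with $q$ odd, and let $\theta$ be an involution of $G$ defined over $\F_q$. Let $\pi$ be an irreducible complex representation of $G(\F_q)$ having a non-zero vector fixed by $(G^\theta)^\circ(\F_q)$. Then
\[
\pi^\vee\circ\theta\cong\pi\circ\Int(g)\qquad\text{for some }g\in G_\ad(\F_q).
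\]
If the center of $G$ is connected, then $\pi^\vee\circ\theta\cong\pi$.
\end{theorem}

\begin{proof}
If the center is connected, $G^F\to G_\ad^F$ is surjective, so the second assertion follows from the first. By Proposition \ref{reduction}, it is enough to prove that $\pi^\iota=\pi$ for a basic triple.

By Proposition \ref{uniform}, $\pi$ and $\pi^\iota$ have the same uniform projection. In particular they lie in the same series $\E(G,\lambda)$ and have the same degree. By Proposition \ref{jordan}(c) and Theorem \ref{thm-nonreal} they are equal, except possibly when $\rho_\pi$ has a principal series factor attached to a representation of dimension $512$ or $4096$. We treat this last case.

Let $(T,\chi)$ be a maximally split pair in the geometric conjugacy class of the series. It is unique up to $G^F$-conjugacy \cite[5.26]{dl76}. Since $\iota$ preserves the series, there is an automorphism $\alpha=\Int(g)\circ\theta$, with $g\in G^F$, which preserves $T$ and inverts $\chi$. Let $L\supset T$ be the Levi subgroup whose roots form the exceptional part of $\Phi_\lambda$. It is $\alpha$-stable, and $\chi$ extends to a linear character of $L^F$.

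Let $\rho$ be any principal series unipotent character of $L^F$. The corresponding Hecke algebra has type $E_7$ or $E_8$. It is split over $\mathbb R$, and its Coxeter diagram has no non-trivial automorphism. So $\rho$ is real and fixed by $\alpha$. It follows that $R_L^G(\rho\otimes\chi)$ is fixed by $\iota$; recall that for odd $q$, Lusztig induction does not depend on the parabolic subgroup \cite{bm11}.

If $\Phi_\lambda$ is the root system of $L$, then $\pm R_L^G$ is a bijection $\E(L,\lambda)\to\E(G,\lambda)$ compatible with Deligne--Lusztig characters \cite[\S3.3]{gm20}. So $\pi=\pm R_L^G(\rho\otimes\chi)$ for such a $\rho$, and $\pi^\iota=\pi$.

Otherwise each simple factor of $G$ has type $E_8$, and meets $\Phi_\lambda$ in a system of type $E_7\times A_1$. The Weyl group of this subsystem is its own normalizer, so $T$ lies in an $F$-stable Borel subgroup of $G$. By Proposition \ref{jordan}, $\pi$ occurs in the principal series $R_T^G(\chi)$. Hence it occurs in a Harish-Chandra induced representation $R_L^G(\rho\otimes\chi)$ with $\rho$ as above, and so does $\pi^\iota$. The endomorphism algebra of $R_T^G(\chi)$ is the Hecke algebra of type $E_7\times A_1$ with parameter $q^\delta$ \cite[Chapter 8]{lus84}. So $R_L^G(\rho\otimes\chi)$ has exactly two constituents, whose degrees are in the ratio $1:q^\delta$. As $\pi$ and $\pi^\iota$ have the same degree, they are equal.
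\end{proof}

Taking $\theta$ to be inner gives the following consequence.

\begin{corollary}
Let $q$ be odd and let $G$ have connected center. If $t\in G(\F_q)$ has central square, then every irreducible constituent of the permutation character of $G(\F_q)$ on the conjugacy class of $t$ is real valued.
\end{corollary}

\begin{remark}\label{rmk-two}
Let $q\geq4$ be even, let $G=\GL_4$, and let $\theta$ be conjugation by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, written in $2\times2$ blocks. Then $G^\theta$ consists of the invertible matrices $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. So the distinguished representations are the constituents of the parabolically induced representations $\sigma\times\sigma^\vee$, with $\sigma$ an irreducible representation of $\GL_2(\F_q)$. Take $\sigma=\chi\times\chi^{-1}$ with $\chi\neq1$. Then $(\chi\circ\det)\times(\chi^{-1}\otimes\mathrm{St}_2)$ is distinguished and is not self-dual. Thus Theorem \ref{main} fails in characteristic $2$. Dagan's example in symplectic groups \cite{dag26} shows that the element $g$ cannot be omitted when the center is disconnected.
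\end{remark}

\end{document}
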